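# The optimal Hoeffding lemma for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best possible sub-Gaussian variance proxy for a sum of bounded functions of a Markov chain, for every length, every choice of ranges and every choice of one-step spectral parameters. It is the variance of the corresponding sum for the symmetric two-state chain. No stationarity, homogeneity or reversibility is needed. This strictly improves the theorem of Fan, Jiang and Sun. We deduce it from a self-normalized inequality that holds for all square-integrable functions. The same method gives matrix Hoeffding and Bernstein inequalities whose variance is the norm of a sum rather than a sum of norms.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be a Markov chain on arbitrary measurable spaces, and let $\pi_i$ be the law of $X_i$. Define $P_i:L^2(\pi_{i+1})\to L^2(\pi_i)$ by
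$$(P_ih)(X_i)=\mathbb E[h(X_{i+1})\mid X_1,\dots,X_i].$$
Our only assumption is that the numbers $\lambda_1,\dots,\lambda_{n-1}\in[0,1]$ satisfy
$$\|P_ih\|_{L^2(\pi_i)}\le\lambda_i\|h\|_{L^2(\pi_{i+1})}\qquad\text{whenever }\pi_{i+1}(h)=0. \tag{1}$$
Equivalently, the maximal correlation of $X_i$ and $X_{i+1}$ is at most $\lambda_i$. A stationary chain with absolute spectral gap $1-\lambda$ satisfies (1) with $\lambda_i=\lambda$. Put
$$\rho_{ij}=\prod_{k=\min(i,j)}^{\max(i,j)-1}\lambda_k,\qquad V(c)=\sum_{i,j=1}^n\rho_{ij}c_ic_j,\qquad \alpha=\frac{1+\lambda}{1-\lambda},$$
where $\rho_{ii}=1$. For real functions $f_i$, write $S=\sum_i\big(f_i(X_i)-\pi_i(f_i)\big)$.

**Scalar bounds.** Suppose $a_i\le f_i\le b_i$, and let $c_i=(b_i-a_i)/2$. Building on León and Perron [7] and Miasojedow [9], Fan, Jiang and Sun [2, Theorem 2.1] proved for stationary chains that
$$\mathbb Ee^{tS}\le\exp\Big(\frac{t^2}{2}\,\alpha\sum_ic_i^2\Big). \tag{2}$$
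They also give a version for varying kernels with a common invariant law [2, §2.4], which is vacuous once some $\lambda_i$ equals $1$. Rao [11] independently obtained a tail bound with a larger constant. Kachaiev [6] gave a short proof of (2) in September 2026, and to my knowledge (2) is the best previous variance proxy in terms of $\lambda$ and the ranges. Under (1) alone, Zanetti [16] obtained a proxy of order $n\max_ic_i^2\,\max_j\sum_{i\le j}\rho_{ij}$.

**Unbounded functions.** No analogue of (2) holds even when the $f_i(X_i)$ are standard Gaussian [2, Theorem 2.4]. Self-normalized substitutes are known for martingales (Delyon [1]) and for chains satisfying drift and minorization conditions (Wintenberger [15]).

**Matrices.** Following Garg, Lee, Song and Srivastava [3], Neeman, Shi and Ward [10] proved Hoeffding and Bernstein inequalities for $d\times d$ matrices with prefactor $d^{2-\pi/4}$. Song [12] obtained the matrix Hoeffding bound with prefactor $d$ and the exponent of (2). The variance parameters in these bounds are sums of norms. For independent matrices the variance is the norm of a sum [8, 14], which can be $d$ times smaller. Obtaining this improvement under a spectral gap is posed as an open problem in [10, §1.1].

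## 2. New results

**Theorem 1 (optimal Hoeffding lemma).** *Assume (1). Let $a_i\le f_i\le b_i$ and $c_i=(b_i-a_i)/2$. Then for all $t\in\mathbb R$,*
$$\boxed{\ \mathbb Ee^{tS}\le\exp\Big(\frac{t^2}{2}\sum_{i,j=1}^n\rho_{ij}c_ic_j\Big).\ } \tag{3}$$
*Hence $\mathbb P(|S|\ge x)\le2e^{-x^2/(2V(c))}$ for $x>0$. Moreover:*

1. *For every $n$, every $(\lambda_i)$ and every choice of intervals, the constant $V(c)$ in (3) is the smallest one valid for all chains and functions satisfying the hypotheses.*
2. *For given functions, each $c_i$ in (3) may be replaced by the number $\tilde c_i\in[0,c_i]$ defined by*
$$\tilde c_i^{\,2}=\tfrac12c_i^2+\tfrac12\,\pi_i\Big(\big(f_i-\tfrac{a_i+b_i}{2}\big)^2\Big).$$

To compare with (2), take $\lambda_i=\lambda<1$ and extend $c$ by zero to $\mathbb Z$. Since $\sum_{k\in\mathbb Z}\lambda^{|k|}=\alpha$,
$$\alpha\sum_ic_i^2-V(c)=\frac12\sum_{i,j\in\mathbb Z}\lambda^{|i-j|}(c_i-c_j)^2 .$$
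So **(3) is strictly stronger than (2) whenever $\lambda>0$ and $c\neq0$.** Here are three examples.

- If $c_i=1$, then $V(c)=n\alpha-2\lambda(1-\lambda^n)/(1-\lambda)^2$. The leading term $n\alpha$ is unchanged, as it must be.
- For discounted sums, with $c_i=\delta^i$ and $0<\delta<1$, we have $V(c)\le\frac{1+\delta\lambda}{1-\delta\lambda}\sum_ic_i^2$. The gain over (2) is an unbounded factor as $\lambda\to1$.
- If the $\lambda_i$ alternate between $1$ and some $\lambda<1$, then $V(c)$ is still $O_\lambda(\sum_ic_i^2)$.

The next theorem removes boundedness. It uses either of the following choices of parameters $(\alpha_i,\theta_i)$. In both, $0<\theta_i\le\frac12$.

**(A)** Take any $c_1,\dots,c_n>0$. Put $\ell_i=\sum_{j<i}\rho_{ij}c_j$, $\ r_i=\sum_{j>i}\rho_{ij}c_j$ and $W_i=\ell_i+c_i+r_i$. Set
$$\alpha_i=\frac{W_i}{c_i},\qquad\theta_i=\frac12-\frac{3(r_i-\ell_i)^2+c_i^2}{6W_i^2}.$$
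Note that $\sum_i\alpha_ic_i^2=V(c)$.

**(B)** If $\lambda_i\le\lambda<1$ for all $i$, set $\alpha_i=\alpha$ and $\theta_i=\frac12-\frac1{6\alpha^2}$.

**Theorem 2 (self-normalized form).** *Assume (1), and use (A) or (B). For real $f_i\in L^2(\pi_i)$ put*
$$U=\sum_i\alpha_i\Big(\theta_if_i(X_i)^2+(1-\theta_i)\pi_i(f_i^2)\Big).$$
*Then $\mathbb E\exp(tS-t^2U/2)\le1$ for all $t\in\mathbb R$. In particular, $\mathbb P(S\ge x,\ U\le\nu)\le e^{-x^2/(2\nu)}$ for all $x,\nu>0$.*

For independent variables, $\alpha_i=1$ and $\theta_i=1/3$, which are Delyon's constants [1].

**Theorem 3 (matrices).** *Assume (1). Let the $F_i$ be bounded functions with values in the Hermitian $d\times d$ matrices, with $\pi_i(F_i)=0$. Put $S=\sum_iF_i(X_i)$.*

*(a) If $a_iI\preceq F_i\preceq b_iI$ and $c_i=(b_i-a_i)/2$, then for all $t\in\mathbb R$,*
$$\mathbb E\operatorname{tr}e^{tS}\le d\exp\big(\kappa\,t^2V(c)/2\big),$$
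*where $\kappa<1.073$ is an absolute constant.*

*In (b) and (c), assume that $\lambda_i\le\lambda<1$ for all $i$.*

*(b) If $F_i^2\preceq C_i$ for fixed matrices $C_i$, then for all $t\in\mathbb R$,*
$$\mathbb E\operatorname{tr}e^{tS}\le\operatorname{tr}\exp\Big(\frac{\alpha t^2}{2}\sum_iC_i\Big).$$

*(c) If $F_i\preceq MI$ with $M>0$, then for $0\le t<2/(\alpha M)$,*
$$\mathbb E\operatorname{tr}e^{tS}\le\operatorname{tr}\exp\Big(\frac{\alpha t^2}{2-\alpha Mt}\sum_i\pi_i(F_i^2)\Big).$$

By Markov's inequality, (b) and (c) bound $\mathbb P(\lambda_{\max}(S)\ge x)$ for $x>0$ by, respectively,
$$d\exp\Big(-\frac{x^2}{2\alpha\|\sum_iC_i\|}\Big)\qquad\text{and}\qquad d\exp\Big(-\frac{x^2}{\alpha\,(2\nu+Mx)}\Big),\quad \nu=\Big\|\sum_i\pi_i(F_i^2)\Big\|.$$
For the second bound, take $t=2x/(\alpha(2\nu+Mx))$. These bounds have the variance asked for in [10]. By Theorem 1, the proxy in (a) is within $7.3\%$ of optimal. I do not know whether (a) always holds with $\kappa=1$.

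**Method.** The proofs of (2) use the fixed León–Perron form $(\text{mean})^2+\lambda\cdot\text{variance}$. We let the coefficient of the variance move through $[0,\infty]$ while each factor $e^{tf_i}$ is applied continuously. The whole problem then reduces to one quadratic inequality. Differentiating a norm whose parameter moves along a flow is in the spirit of Gross's proof of hypercontractivity [4].

## 3. A moving norm

Let $\mathcal K$ be a finite-dimensional complex Hilbert space. For Theorems 1 and 2, $\mathcal K=\mathbb C$ suffices. Let $\pi$ be a probability measure, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi;\mathcal K)$. We identify elements of $\mathcal K$ with constant functions. A *multiplier* is a bounded measurable function with values in the linear operators on $\mathcal K$, acting pointwise on $L^2(\pi;\mathcal K)$.

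Decompose $v\in L^2(\pi;\mathcal K)$ as $v=m+w$, where $m=\pi(v)$. For $-1<u\le1$ define
$$\gamma=\gamma(u)=\frac{1-u}{1+u},\qquad N_u(v)^2=\|m\|^2+\gamma\|w\|^2 .$$
Set $N_{-1}(v)=\|m\|$ if $w=0$, and $N_{-1}(v)=\infty$ otherwise. Note that $N_0$ is the $L^2$ norm.

For $-1<u<1$ we use the abbreviations
$$\theta=\theta(u)=\frac{1-u^2}{2}=\frac{2\gamma}{(1+\gamma)^2},\qquad y=(1+\gamma)w,\qquad z=\frac{\gamma}{1+\gamma}w=\frac\theta2y .$$
Both $y$ and $z$ have mean zero. Since $0<\theta\le\frac12$,
$$N_u(v)^2=\|m\|^2+\frac2\theta\|z\|^2\ge\|m\|^2+4\|z\|^2. \tag{4}$$

For a multiplier $Y$ put
$$Q(Y)=\operatorname{Re}\langle m+\gamma w,\,Yv\rangle .$$
This quantity depends on $u$ and $v$, is real-linear in $Y$, and satisfies $Q(I)=N_u(v)^2$. If $h$ is a self-adjoint multiplier, expanding and using $1-\gamma=u(1+\gamma)$ gives
$$Q(h)=\langle m,hm\rangle+\operatorname{Re}\langle y,h(m+z)\rangle, \tag{5}$$
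$$Q(\mathrm ih)=-u\operatorname{Re}\langle y,\mathrm ih(m+z)\rangle. \tag{6}$$
In (6) we also used that $\langle y,hz\rangle$ is real.

Call $Y$ **dissipative at $u$** if $Q(Y)\le\frac14\|y\|^2$ for every $v$.

**Lemma 4.** *Let $-1\le p<q\le1$. Let $Y(u)$, $p\le u\le q$, be a norm-continuous family of commuting multipliers, with $Y(u)$ dissipative at $u$ for $p<u<q$. Then $T=\exp\int_p^qY(u)\,du$ satisfies $N_q(Tv)\le N_p(v)$ for all $v$.*

*Proof.* Let $v(u)=\exp\big(\int_p^uY\big)v$, so that $v'(u)=Y(u)v(u)$. Define $w$, $y$ and $Q$ from $v(u)$. Since $\gamma'=-(1+\gamma)^2/2$,
$$\frac{d}{du}N_u(v(u))^2=2Q(Y(u))+\gamma'\|w\|^2=2Q(Y(u))-\tfrac12\|y\|^2\le0$$
on $(p,q)$. It remains to check continuity at the endpoints, which is clear unless $p=-1$. In that case we may assume that $v$ is constant. Then $\|w(u)\|=O(1+u)$, so $\gamma(u)\|w(u)\|^2\to0$ as $u\downarrow-1$. ∎

Call numbers $-1\le p_i<q_i\le1$, for $1\le i\le n$, a **schedule** if for every $i<n$ with $\lambda_i>0$,
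$$p_i>-1\qquad\text{and}\qquad\lambda_i^2\,\gamma(p_i)\le\gamma(q_{i+1}). \tag{7}$$

**Lemma 5.** *Fix a schedule. Suppose the multipliers $T_i$ satisfy $N_{q_i}(T_iv)\le N_{p_i}(v)$ for all $v\in L^2(\pi_i;\mathcal K)$. Then*
$$\big\|\mathbb E[T_1(X_1)\cdots T_n(X_n)]\big\|_{\mathcal K\to\mathcal K}\le1 .$$

*Proof.* Let $P_i$ act coordinatewise. It fixes constants and preserves means. By (1), applied to the real and imaginary parts of each coordinate, it contracts mean-zero functions by the factor $\lambda_i$. Therefore
$$N_{p_i}(P_iv)\le N_{q_{i+1}}(v).$$
This follows from (7) if $\lambda_i>0$. If $\lambda_i=0$, it holds because $P_iv$ is constant.

Fix $\xi\in\mathcal K$, and put $v_n=T_n\xi$ and $v_i=T_iP_iv_{i+1}$. By the Markov property, $\pi_1(v_1)=\mathbb E[T_1(X_1)\cdots T_n(X_n)]\,\xi$. Finally,
$$\|\pi_1(v_1)\|\le N_{q_1}(v_1)\le N_{q_2}(v_2)\le\dots\le N_{q_n}(v_n)\le N_{p_n}(\xi)=\|\xi\|.\qquad∎$$

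**Lemma 6.** *For each of (A) and (B) there is a schedule such that $q_i-p_i=2/\alpha_i$ and $\theta_i$ is the average of $\theta(u)$ over $[p_i,q_i]$. For (B) one can take $q_i=-p_i=1/\alpha$.*

*Proof.* For (A), take
$$p_i=\frac{r_i-\ell_i-c_i}{W_i},\qquad q_i=\frac{r_i-\ell_i+c_i}{W_i}.$$
These numbers lie in $[-1,1]$. The definitions give
$$\ell_{i+1}=\lambda_i(\ell_i+c_i),\qquad r_i=\lambda_i(r_{i+1}+c_{i+1}).$$
If $\lambda_i>0$, then $r_i>0$, so $p_i>-1$, and
$$\lambda_i^2\gamma(p_i)=\lambda_i^2\,\frac{\ell_i+c_i}{r_i}=\frac{\ell_{i+1}}{r_{i+1}+c_{i+1}}=\gamma(q_{i+1}).$$

For (B), condition (7) is empty if $\lambda=0$. Otherwise it follows from $\gamma(-1/\alpha)=1/\lambda$ and $\gamma(1/\alpha)=\lambda$.

The average of $\theta(u)$ over an interval with centre $u_0$ and half-length $e$ is $\frac12-(3u_0^2+e^2)/6$. This equals $\theta_i$ in both cases. ∎

The next lemma is the key estimate.

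**Lemma 7.** *Let $g$ be a multiplier, not necessarily self-adjoint. Suppose that $\pi(g)=\mu I$ with $\mu\in\mathbb R$, and that $\pi(g^*g)\preceq\sigma^2I$. Then for every constant $m$ and all mean-zero $y$ and $z$,*
$$\operatorname{Re}\langle y,(g-\mu)(m+z)\rangle\le\tfrac14\|y\|^2+\|g(m+z)\|^2+\|gz\|^2+2\sigma^2\|z\|^2 .$$

*Proof.* Put $k=\pi(gz)$, $k'=\pi(g^*z)$ and $\varphi=g(m+z)-\mu z$. Then $\pi(\varphi)=\mu m+k$. Since $y$ has mean zero, the left side equals
$$\operatorname{Re}\langle y,\varphi-\pi(\varphi)\rangle\le\tfrac14\|y\|^2+\|\varphi-\pi(\varphi)\|^2 .$$
Expanding $\|\varphi\|^2-\|\pi(\varphi)\|^2$ gives
$$\|\varphi-\pi(\varphi)\|^2=\|g(m+z)\|^2-2\mu\operatorname{Re}\langle z,gz\rangle+\mu^2\|z\|^2+D, \tag{8}$$
where
$$\begin{aligned}D&=-2\operatorname{Re}\langle k',\mu m\rangle-\|\mu m+k\|^2\\&=\|k'\|^2+2\operatorname{Re}\langle k',k\rangle-\|\mu m+k+k'\|^2\ \le\ \|k\|^2+2\|k'\|^2 .\end{aligned}$$

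Since $z$ has mean zero, $k=\pi((g+\mu)z)$. Hence
$$\|k\|^2\le\|(g+\mu)z\|^2=\|gz\|^2+2\mu\operatorname{Re}\langle z,gz\rangle+\mu^2\|z\|^2 .$$
For a unit vector $\xi\in\mathcal K$, we have $\langle k',\xi\rangle=\langle z,(g-\mu)\xi\rangle$ and $\|(g-\mu)\xi\|^2\le\sigma^2-\mu^2$. Hence
$$\|k'\|^2\le(\sigma^2-\mu^2)\|z\|^2 .$$
Substitute these bounds into (8). All terms involving $\mu$ cancel, and the claim follows. ∎

## 4. The scalar theorems

### Proof of Theorem 2

Take $\mathcal K=\mathbb C$. Let $g$ be a bounded real function, with $\mu=\pi(g)$ and $\sigma^2=\pi(g^2)$. We claim that
$$Y(u)=g-\mu-\theta(u)g^2-(1-\theta(u))\sigma^2$$
is dissipative at $u$, for every $u\in(-1,1)$.

Since $\langle m,(g-\mu)m\rangle=0$, identity (5) and Lemma 7 give
$$Q(g-\mu)\le\tfrac14\|y\|^2+\|g(m+z)\|^2+\|gz\|^2+2\sigma^2\|z\|^2. \tag{9}$$
By (4), (5) and $\theta y=2z$,
$$\theta\,Q(g^2)=\theta\sigma^2|m|^2+2\operatorname{Re}\langle gz,g(m+z)\rangle,$$
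$$(1-\theta)\,Q(\sigma^2)=(1-\theta)\sigma^2|m|^2+\frac{2(1-\theta)}{\theta}\sigma^2\|z\|^2 .$$
Add these two identities and use $\sigma^2|m|^2=\|gm\|^2$ to get
$$Q\big(\theta g^2+(1-\theta)\sigma^2\big)=\|g(m+z)\|^2+\|gz\|^2+\frac{2(1-\theta)}{\theta}\sigma^2\|z\|^2. \tag{10}$$
Since $\theta\le\frac12$, the last coefficient satisfies $2(1-\theta)/\theta\ge2$. Subtracting (10) from (9) proves the claim.

Now suppose the $f_i$ are bounded. Use the schedule of Lemma 6, and at time $i$ take $g=\alpha_itf_i/2$. Then
$$T_i=\exp\int_{p_i}^{q_i}Y(u)\,du=\exp\Big(t\big(f_i-\pi_i(f_i)\big)-\frac{\alpha_it^2}{2}\big(\theta_if_i^2+(1-\theta_i)\pi_i(f_i^2)\big)\Big).$$
Lemmas 4 and 5 give $\mathbb E\exp(tS-t^2U/2)=\mathbb E\prod_iT_i(X_i)\le1$.

For $f_i\in L^2(\pi_i)$, truncate each $f_i$ at $\pm K$ and let $K\to\infty$. The truncations converge pointwise and in $L^2$, so Fatou's lemma gives the same inequality. The tail bound follows from Markov's inequality with $t=x/\nu$. ∎

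### Proof of Theorem 1

By enlarging the intervals slightly and passing to the limit, we may assume that all $c_i>0$. Subtracting constants does not change $S$, so we may also assume that $[a_i,b_i]=[-c_i,c_i]$.

Apply Theorem 2 with choice (A) built from the positive numbers $\tilde c_i$. We have $f_i^2\le c_i^2$, $\pi_i(f_i^2)\le c_i^2$ and $0<\theta_i\le\frac12$. Hence
$$\theta_if_i^2+(1-\theta_i)\pi_i(f_i^2)\le\tfrac12c_i^2+\tfrac12\pi_i(f_i^2)=\tilde c_i^{\,2}.$$
Thus $U\le\sum_i\alpha_i\tilde c_i^{\,2}=V(\tilde c)\le V(c)$. This proves (3) and assertion 2. The tail bound follows by the usual Chernoff argument [5].

For assertion 1, let $X_1$ be uniform on $\{-1,1\}$. Let $X_{i+1}=X_i$ with probability $(1+\lambda_i)/2$, and $X_{i+1}=-X_i$ otherwise. Each $\pi_i$ is uniform. The mean-zero functions are the multiples of $x\mapsto x$, and $P_i$ multiplies them by $\lambda_i$. So (1) holds with equality, and $\mathbb EX_iX_j=\rho_{ij}$.

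For $f_i(x)=\frac{a_i+b_i}{2}+c_ix$ we obtain
$$\mathbb Ee^{tS}=1+\tfrac12t^2V(c)+o(t^2)\qquad(t\to0).$$
Hence no smaller constant is possible in (3). When all the $\lambda_i$ are equal, this chain is stationary, homogeneous and reversible, so $V(c)$ is also optimal within the setting of [2]. ∎

## 5. Proof of Theorem 3

### Reduction to products

We use one external result, due to Sutter, Berta and Tomamichel [13, Corollary 3.3, for the Schatten $2$-norm]. For Hermitian matrices $A_1,\dots,A_k$,
$$\log\operatorname{tr}\exp\Big(\sum_jA_j\Big)\le\int_{\mathbb R}\beta(s)\log\Big\|\prod_je^{(1+\mathrm is)A_j/2}\Big\|_{\mathrm{HS}}^2\,ds, \tag{11}$$
where $\beta(s)=\dfrac{\pi}{2(1+\cosh\pi s)}$ is a probability density. The use of such trace inequalities for Markov chains originates in [3]. The removal of the unitary factor in Step 1 below follows [10], and the form (11) was used in this context in [12].

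Let $\mathcal K$ be the space of complex $d\times d$ matrices with the Hilbert–Schmidt inner product. For Hermitian $H$ define operators on $\mathcal K$ by
$$H^+\xi=\tfrac12(H\xi+\xi H),\qquad H^-\xi=\tfrac12(H\xi-\xi H).$$
They are self-adjoint and commute. The map $H\mapsto H^+$ preserves the semidefinite order, and
$$(H^+)^2\preceq(H^+)^2+(H^-)^2=(H^2)^+. \tag{12}$$

Let $B$ be a fixed Hermitian matrix, and let $H_1,\dots,H_n$ be bounded Hermitian-valued functions. Put $T_{i,s}=\exp(H_i^++\mathrm isH_i^-)$, so that
$$T_{i,s}\,\xi=e^{(1+\mathrm is)H_i/2}\,\xi\,e^{(1-\mathrm is)H_i/2}.$$
Apply (11) to the sequence $B/2,\ H_1(X_1),\dots,H_n(X_n),\ B/2$. The squared norm in (11) becomes
$$Z_s=\big\langle e^{B/2},\,T_{1,s}(X_1)\cdots T_{n,s}(X_n)\,e^{B/2}\big\rangle_{\mathcal K}.$$
It lies between two positive deterministic constants, uniformly in $s$. By Jensen's inequality,
$$\exp\int\beta(s)\log\frac{Z_s}{\mathbb EZ_s}\,ds\le\int\beta(s)\frac{Z_s}{\mathbb EZ_s}\,ds,$$
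and the right side has expectation $1$. Since $\|e^{B/2}\|_{\mathrm{HS}}^2=\operatorname{tr}e^B$, it follows that
$$\mathbb E\operatorname{tr}\exp\Big(B+\sum_iH_i(X_i)\Big)\le\operatorname{tr}(e^B)\,\exp\int\beta(s)\log\big\|\mathbb E[T_{1,s}(X_1)\cdots T_{n,s}(X_n)]\big\|\,ds. \tag{13}$$

In what follows, $F$ denotes a bounded Hermitian-valued function with $\pi(F)=0$. In particular $\langle m,F^+m\rangle=0$.

### Step 1: parts (b) and (c)

We claim that $(F-C)^+$ is dissipative at every $u\in(-1,1)$ in each of two cases:

- (i) $C$ is a constant matrix with $F^2\preceq C$;
- (ii) $F\preceq\eta I$ with $0\le\eta<1$, and $C=\pi(F^2)/(1-\eta)$.

In both cases $C\succeq0$ is constant, so (5) gives
$$Q(C^+)=\langle m,C^+m\rangle+\tfrac2\theta\langle z,C^+z\rangle\ge\langle m,C^+m\rangle+\langle z,C^+z\rangle .$$
In case (i), by (5) and (12),
$$Q(F^+)\le\tfrac14\|y\|^2+\|F^+(m+z)\|^2\le\tfrac14\|y\|^2+\langle m,C^+m\rangle+\langle z,C^+z\rangle .$$
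In case (ii), by (5), (12) and $\theta\le\frac12$,
$$\begin{aligned}Q(F^+)&=\operatorname{Re}\langle y,F^+m\rangle+\tfrac\theta2\langle y,F^+y\rangle\\&\le\frac{1-\eta}{4}\|y\|^2+\frac{\|F^+m\|^2}{1-\eta}+\frac\eta4\|y\|^2\le\tfrac14\|y\|^2+\langle m,C^+m\rangle .\end{aligned}$$
This proves the claim.

At time $i$ take $F=\alpha tF_i/2$. For (b), use case (i) with $C=\alpha^2t^2C_i/4$. For (c), use case (ii) with $\eta=\alpha Mt/2$. Put $H_i=\frac2\alpha(F-C)=tF_i-B_i$, where
$$B_i=\frac{\alpha t^2}{2}C_i\ \text{ in (b)},\qquad B_i=\frac{\alpha t^2}{2-\alpha Mt}\,\pi_i(F_i^2)\ \text{ in (c)}.$$
Factor
$$T_{i,s}=e^{H_i^+/2}\;e^{\mathrm isH_i^-}\;e^{H_i^+/2}.$$
Since $H_i^+/2=(F-C)^+/\alpha$, Lemma 4 applies to the right factor on $[-1/\alpha,0]$ and to the left factor on $[0,1/\alpha]$. The middle factor is unitary, so it preserves $N_0$. Hence
$$N_{1/\alpha}(T_{i,s}v)\le N_{-1/\alpha}(v)\qquad\text{for all }s\text{ and }v.$$
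By Lemma 5 with the schedule for (B), the norm in (13) is at most $1$. Taking $B=\sum_iB_i$ in (13) proves (b) and (c).

### Step 2: part (a)

Suppose that $-cI\preceq F+\mu I\preceq cI$ for real constants $\mu$ and $c$. Fix $s\in\mathbb R$ and put $\sigma^2=\max(1,s^2)\,c^2$. We claim that $F^++\mathrm isF^--\sigma^2I$ is dissipative at every $u\in(-1,1)$.

Let $g=F^+-\mathrm iusF^-+\mu I$, so that $\pi(g)=\mu I$. By (5) and (6),
$$Q(F^++\mathrm isF^-)=\operatorname{Re}\langle y,(g-\mu)(m+z)\rangle .$$
At each point of the state space, $g$ is a normal operator. Its eigenvalues are $\frac{x+x'}2-\mathrm ius\frac{x-x'}2$, where $x,x'\in[-c,c]$ are eigenvalues of $F+\mu I$. Their squared moduli are at most $\max(1,s^2)(x^2+x'^2)/2\le\sigma^2$. So $g$ has operator norm at most $\sigma$ pointwise, and Lemma 7 and (4) give
$$Q(F^++\mathrm isF^-)\le\tfrac14\|y\|^2+\sigma^2\big(\|m\|^2+4\|z\|^2\big)\le\tfrac14\|y\|^2+Q(\sigma^2I).$$
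This proves the claim.

As before, we may assume that all $c_i>0$. Use the schedule for (A). At time $i$ take $F=\alpha_itF_i/2$, $c=\alpha_i|t|c_i/2$ and $H_i=tF_i$. By Lemma 4, the multipliers
$$T_{i,s}\exp\big(-\max(1,s^2)\,\alpha_it^2c_i^2/2\big)$$
satisfy the hypothesis of Lemma 5. Since $\sum_i\alpha_ic_i^2=V(c)$, the norm in (13) is at most $\exp\big(\max(1,s^2)\,t^2V(c)/2\big)$. Taking $B=0$ in (13) proves (a) with
$$\kappa=\int\beta(s)\max(1,s^2)\,ds .$$
Finally, $\int_{|s|>x}\beta(s)\,ds=2/(e^{\pi x}+1)$ for $x\ge0$. Therefore
$$\kappa=1+\int_1^\infty\frac{4x}{e^{\pi x}+1}\,dx\le1+4e^{-\pi}\Big(\frac1\pi+\frac1{\pi^2}\Big)<1.073.\qquad∎$$
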